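\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cor}{\operatorname{cor}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The tall peaks of the parabolic Anderson model\\ under a general spatial correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

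\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=(\varkappa/2)\Delta u+u\dot F$ on $\R^d$, where the Gaussian noise $\dot F$ is white in time and its spatial correlation $f\ge0$ satisfies Dalang's condition. We prove that $u_t$ is continuous if an explicit integral converges, and unbounded on every open set if it diverges. In the first case, provided that correlations tend to zero at infinity, however slowly, we prove that
\[
\log\sup_{|x|\le R}u_t(x)\sim\varkappa t\,\Psi\Big(\frac{d\log R}{\varkappa^2t}\Big)\qquad\text{a.s.},
\]
where $\Psi$ is a Legendre-type transform of the Hartree energy of $f$. Such asymptotics were known for bounded and for scale-invariant $f$. It follows that the relation between the exponents $\psi$ and $2\psi-1$, found by Conus, Joseph, Khoshnevisan and Shiu for Riesz kernels, does not depend on scale invariance. It also reaches the endpoint $\psi=1$, with an iterated-logarithm correction.
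\end{abstract}

\section{Introduction}

Consider the parabolic Anderson model
\[
\frac{\partial}{\partial t}u_t(x)=\frac{\varkappa}{2}(\Delta u_t)(x)+u_t(x)\dot F_t(x)\qquad(t>0,\ x\in\R^d).\tag{PAM}
\]
Here $\varkappa>0$, and $\dot F$ is a centered Gaussian noise with covariance $\delta_0(t-s)f(x-y)$. The correlation $f$ is a nonzero, nonnegative, nonnegative-definite tempered measure, which we write as if it were a function. The initial function is nonrandom and measurable, and $0<\inf u_0\le\sup u_0<\infty$. Our subject is the size of
\[
u_t^*(R):=\sup_{|x|\le R}u_t(x)
\]
when $t$ is fixed and $R$ is large.

Conus, Joseph and Khoshnevisan \cite{CJK}, and the same authors with Shiu \cite{CJKS}, proved bounds of the form
\begin{equation}\label{eq:psi}
\frac{\underline B}{\varkappa^{2\psi-1}}\le\limsup_{|x|\to\infty}\frac{\log u_t(x)}{(\log|x|)^\psi}\le\frac{\overline B}{\varkappa^{2\psi-1}}\qquad\text{a.s.}
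\end{equation}
in three situations:
\begin{enumerate}
\item[1.] $\psi=1/2$ when $\varkappa$ is small and $f=h*\tilde h$ for a nonnegative $h\in L^2(\R^d)$ with polynomially small tails \cite[Theorem 2.5]{CJKS};
\item[2.] $\psi=2/3$ when $d=1$ and $f=\delta_0$ \cite{CJK};
\item[3.] $\psi=2/(4-\alpha)$ when $f(x)\propto|x|^{-\alpha}$ and $0<\alpha<d\wedge2$ \cite[Theorem 2.6]{CJKS}.
\end{enumerate}
X.~Chen \cite{Chen} then proved that $\log u_t^*(R)/(\log R)^\psi$ converges, and found the limit. He treated sufficiently regular bounded $f$, cases 2 and 3, and the kernels $\prod_j|x_j|^{-\alpha_j}$. Rough fractional noise, whose correlation is not nonnegative, is studied in \cite{CHNT}, and compactly supported initial data in \cite{HL}. In all of these results $f$ is bounded or homogeneous. Homogeneity is used to trade a high moment for a long time. General correlations are allowed in \cite{HLN}, but that paper concerns a fixed moment as $t\to\infty$.

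For general $f$ one must first decide whether $u_t^*(R)$ is finite. H\"older continuity is known under a polynomial strengthening of Dalang's condition \cite{SS,CH}. For additive noise the solution is Gaussian, and sharp regularity criteria are available \cite{KS,LT}. We know of no necessary and sufficient condition for the local boundedness of the solution to (PAM).

We assume neither boundedness nor scaling, and prove the following.
\begin{enumerate}
\item[$1'$.] An integral test decides whether $u_t^*(R)$ is finite, for every $f$ that satisfies Dalang's condition.
\item[$2'$.] If it is finite and correlations vanish at infinity, then one formula gives the exact growth of $\log u_t^*(R)$.
\item[$3'$.] In that generality, a spatial exponent $\psi$ always comes with the viscosity exponent $2\psi-1$. Logarithmic corrections of $|x|^{-2}$ attain $\psi=1$.
\end{enumerate}

The proofs do not use high-moment asymptotics. We show by chaining that, over short times, the fundamental solution of (PAM) is uniformly within a factor $1\pm\epsilon$ of the heat kernel. This controls the effect of all Cameron--Martin shifts of the noise at once, and Gaussian isoperimetry converts it into a sharp tail bound.

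Several ingredients come from earlier work. The ratio of the two kernels was studied for space-time white noise in \cite{AJRS}. The $L^2$ estimate in Lemma \ref{lem:up} follows an idea used for weak noise in \cite{GLT}. Our path representation, and the random shift in Section \ref{sec:test}, belong to the theory of Gaussian multiplicative chaos \cite{Kahane,Shamov}. Ehrhard's inequality was applied to lower tails of convex functions in \cite{PV}, and to polymers in \cite{LX}.

We end this section with notation. Let $p_s(x):=(2\pi s)^{-d/2}\e^{-|x|^2/(2s)}$ and $Q:=(0\,,1)^d$. Put $\langle\nu,\nu'\rangle_f:=\int\nu\,(f*\nu')\,\d x$ and $\|\nu\|_f^2:=\langle\nu,\nu\rangle_f$. Define
\[
k(s):=\|p_s\|_f^2=(p_{2s}*f)(0)=\frac1{(2\pi)^d}\int\e^{-s|\zeta|^2}\hat f(\d\zeta),\qquad K(\tau):=\int_0^\tau k(s)\,\d s.
\]
The norm of $L^q(\P)$ is $\|\cdot\|_q$. The letters $c,C$ denote positive constants that may change between lines.

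Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and $\Phi$ the standard normal distribution function. We use the isoperimetric inequality \cite{Borell} in the following form, for Borel sets $A,E\subset\R^n$ and $r>0$:
\[
\gamma_n(A)\ge\tfrac12,\ \operatorname{dist}(A,E)\ge r\quad\Longrightarrow\quad\gamma_n(E)\le1-\Phi(r)\le\tfrac12\e^{-r^2/2}.\tag{ISO}
\]
We use Ehrhard's inequality \cite{Ehrhard} in the following form:
\[
Y:\R^n\to\R\text{ is convex}\quad\Longrightarrow\quad y\mapsto\Phi^{-1}(\gamma_n\{Y\le y\})\text{ is concave}.\tag{EHR}
\]

\section{Main results}

Our standing hypothesis is Dalang's condition $\int(1+|\zeta|^2)^{-1}\hat f(\d\zeta)<\infty$, which is equivalent to $K(1)<\infty$. Under it, (PAM) has a unique mild solution \cite{Dalang}. The local behavior of that solution is decided by the condition
\begin{equation}\label{eq:test}
\int_0^{1/2}\sqrt{\frac{K(\tau)}{\log(1/\tau)}}\,\frac{\d\tau}{\tau}<\infty.
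\end{equation}

\begin{theorem}\label{th:test}
Let $t,\varkappa>0$.
\begin{enumerate}
\item[(i)] If \eqref{eq:test} holds, then $x\mapsto u_t(x)$ has a continuous version.
\item[(ii)] If \eqref{eq:test} fails, then every measurable version of $u_t$ is a.s.\ essentially unbounded on every nonempty open set. In particular, $u_t^*(R)=\infty$ for all $R>0$.
\end{enumerate}
\end{theorem}

In case (i) we always work with the continuous version. To describe its growth, let $\cG:=\{g\in C_c^\infty(\R^d):\|g\|_{L^2}=1\}$ and $T(g):=\frac12\int|\nabla g|^2\,\d x$. For $\theta,y>0$, define
\[
\cE(\theta):=\sup_{g\in\cG}\Big\{\frac\theta2\|g^2\|_f^2-T(g)\Big\},\qquad\Psi(y):=\inf_{\theta>0}\Big\{\cE(\theta)+\frac y\theta\Big\}.
\]
These functions depend on $f$ alone. We measure long-range dependence by
\[
\cor(x):=\sup_\nu\frac{\langle\nu,\nu(\cdot-x)\rangle_f}{\|\nu\|_f^2},
\]
where $\nu$ runs over the bounded probability densities that vanish outside $Q$.

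\begin{theorem}\label{th:main}
Suppose that \eqref{eq:test} holds, and let $t,\varkappa>0$. Then, for every $x\in\R^d$,
\begin{equation}\label{eq:tail}
\lim_{L\to\infty}\frac1L\log\P\Big\{\log u_t(x)>\varkappa t\,\Psi\Big(\frac L{\varkappa^2t}\Big)\Big\}=-1.
\end{equation}
If also $\cor(x)\to0$ as $|x|\to\infty$, then
\begin{equation}\label{eq:main}
\lim_{R\to\infty}\frac{\log u_t^*(R)}{\varkappa t\,\Psi\big(d\log R/(\varkappa^2t)\big)}=1\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:cor}
We have $\cor(x)\to0$ whenever $f$ is a function outside a compact set and $f(x)\to0$ at infinity. Indeed, the numerator of $\cor(x)$ is at most $\sup_{x+[-1,1]^d}f$, while $\|\nu\|_f\|p_1\|_f\ge\inf_Q(p_1*f)>0$. This covers cases 1--3 of the Introduction, with no condition on the tails of $h$.

The condition holds also for $f(x)=\prod_j|x_j|^{-\alpha_j}$. If, say, $|x_1|\ge2$, bound the first factor by $C|x_1|^{-\alpha_1}$ and use positive definiteness in the other coordinates. This gives $\cor(x)\le C|x_1|^{-\alpha_1}$.

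Some decay is necessary for \eqref{eq:main}, since $u_t$ is periodic when $f$ is periodic and $u_0\equiv1$.\qed
\end{remark}

\begin{remark}
The order of growth can be read from $k$. We prove in Lemma \ref{lem:Psi} that
\begin{equation}\label{eq:order}
\Psi(y)\asymp\sup_{s>0}\min\big\{\sqrt{y\,k(s)}\,,\ y\,s\,k(s)\big\},
\end{equation}
with constants that depend only on $d$.

If $f$ is bounded and continuous, then $\cE(\theta)\sim\theta f(0)/2$, and \eqref{eq:main} says that $\log u_t^*(R)\sim(2dtf(0)\log R)^{1/2}$. If $f$ is homogeneous of degree $-\alpha$, then $\cE(\theta)=(\theta/2)^{2/(2-\alpha)}\cE(2)$, whence
\[
\Psi(y)=\frac{4-\alpha}4\Big(\frac{4\cE(2)}{2-\alpha}\Big)^{(2-\alpha)/(4-\alpha)}y^{2/(4-\alpha)}.
\]
Thus Theorem \ref{th:main} contains \cite[Theorems 2.5 and 2.6]{CJKS} and \cite[Theorems 1.6 and 1.7]{Chen}.\qed
\end{remark}

The next statement is immediate from \eqref{eq:main}. It shows that if the limsup in \eqref{eq:psi} is positive and finite for one pair $(t,\varkappa)$, then \eqref{eq:psi} holds for all pairs, with $\underline B=\overline B$.

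\begin{corollary}
Suppose that \eqref{eq:test} holds and $\cor(x)\to0$. Then, for all $\psi,t,\varkappa>0$,
\[
\limsup_{|x|\to\infty}\frac{\log u_t(x)}{(\log|x|)^\psi}=\frac{d^\psi\,t^{1-\psi}}{\varkappa^{2\psi-1}}\,\limsup_{y\to\infty}\frac{\Psi(y)}{y^\psi}\qquad\text{a.s.}
\]
\end{corollary}

Our last result concerns the endpoint $\alpha=2$ of the Riesz scale. The kernel $|x|^{-2}$ itself violates Dalang's condition; see \cite{MT} for that model. For $d\ge3$ put
\[
C_*:=\sup_{g\in\cG}\frac1{2T(g)}\iint\frac{g^2(x)g^2(y)}{|x-y|^2}\,\d x\,\d y,
\]
which is finite by Hardy's inequality.

\begin{theorem}\label{th:end}
Let $d\ge3$ and $\beta>0$. Suppose that $f$ is a function which is bounded off each neighborhood of the origin, vanishes at infinity, and satisfies $f(x)\sim|x|^{-2}(\log(1/|x|))^{-\beta}$ as $x\to0$. Then Dalang's condition holds if and only if $\beta>1$. If $1<\beta\le2$, then $u_t^*(R)=\infty$ a.s. If $\beta>2$, then for every $t>0$,
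\[
\lim_{R\to\infty}\frac{(\log\log R)^\beta}{\log R}\log u_t^*(R)=\frac{2^\beta d\,C_*}{\varkappa}\qquad\text{a.s.}
\]
\end{theorem}

This limit does not depend on $t$. An example of such a correlation is the Gaussian mixture $f(x)=\int_0^{1/2}\e^{-|x|^2/s}s^{-2}(\frac12\log\frac1s)^{-\beta}\,\d s$.

\section{A path representation of the solution}

A linear change of time turns $(\varkappa,f,t)$ into $(1,f/\varkappa,\varkappa t)$. Replacing $f$ by $f/\varkappa$ replaces $\Psi(y)$ by $\Psi(y/\varkappa)$, and affects neither \eqref{eq:test} nor $\cor$. We therefore prove Theorems \ref{th:test} and \ref{th:main} for $\varkappa=1$. We fix $t>0$ and write $u(x):=u_t(x)$.

\subsection{Shifts of the noise}

The function $k$ is nonincreasing, and $0<(p_{2s}*f)(x)\le k(s)$ for all $x$. In particular, $\sup_xf(x+Q)<\infty$. Because $f\ge0$, we have $\|\nu'\|_f\le\|\nu\|_f$ when $|\nu'|\le\nu$. The Cauchy--Schwarz inequality, applied to $\nu\operatorname{sgn}(f*\nu')$, then gives
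\begin{equation}\label{eq:CS}
\int\nu\,|f*\nu'|\,\d x\le\|\nu\|_f\|\nu'\|_f\qquad(\nu\ge0).
\end{equation}

Let $\cD$ be the space of Borel functions $\mu$ on $[0\,,t]\times\R^d$ with $\sup_{s,y}\e^{|y|}|\mu_s(y)|<\infty$. For $\mu\in\cD$, the functions $f*\mu_s$ are uniformly bounded. Let $\cH$ be the Hilbert space generated by $\cD$ and $\|\mu\|_\cH^2:=\int_0^t\|\mu_s\|_f^2\,\d s$. We reverse time and put
\[
\xi(\mu):=\int_{(0,t)\times\R^d}\mu_{t-s}(y)\,F(\d s\,\d y),\qquad D(\mu):=\exp\big(\xi(\mu)-\tfrac12\|\mu\|_\cH^2\big).
\]
All time intervals below refer to the reversed time.

Fix an orthonormal basis $h_1,h_2,\ldots\in\cD$ of $\cH$. We identify the noise with the i.i.d.\ sequence $\xi_i:=\xi(h_i)$, and each $\mu$ with its coordinates. The Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
\E[X(\xi+\mu)]=\E[X D(\mu)].
\end{equation}
We call this function of $\mu\in\cD$ the \emph{transform} of $X$. It determines $X$ if $X\in L^q(\P)$ for some $q>1$. See \cite{Janson} for these facts, for the multiple Wiener integrals $I_m$, and for hypercontractivity.

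\subsection{Construction and moment bounds}

Fix $\tau_*\in(0\,,t\wedge1)$ with $K(\tau_*)\le1/32$. In the next lemma $\W$ denotes expectation for a path $B$ of one of two kinds:
\begin{itemize}
\item a Brownian motion on $[s\,,t]$, started at $y$;
\item a Brownian bridge from $(s,y)$ to $(s',y')$, where $0\le s<s'\le t$ and $s'-s\le\tau_*$.
\end{itemize}
For $\mu\in\cD$ let $A_\mu:=\int(f*\mu_v)(B_v)\,\d v$, the integral being over the lifetime of $B$.

\begin{lemma}\label{lem:M}
For every bounded measurable path functional $G$ there is a unique $M(G)\in L^2(\P)$ with transform $\W[G\e^{A_\mu}]$. It depends only on the noise during the lifetime of $B$, and it satisfies
\begin{gather}
\E[M(G)\mid\xi_1,\ldots,\xi_n]=\W\Big[G\exp\sum_{i\le n}\big(\xi_iA_{h_i}-\tfrac12A_{h_i}^2\big)\Big],\label{eq:finite}\\
M(G)(\xi+\mu)=M(G\e^{A_\mu})(\xi)\quad\text{a.s., for each }\mu\in\cD.\label{eq:shift}
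\end{gather}
In particular, $M$ is linear and order preserving, and $\E M(G)=\W[G]$. For Brownian motion, $\|M(G)\|_q\le C_q\sup|G|$ for all $q\ge2$. For the bridge,
\begin{equation}\label{eq:bridge}
\|M(1)-1\|_q\le4\sqrt{qK(s'-s)}\qquad\text{if $q\ge2$ and $qK(s'-s)\le1/16$.}
\end{equation}
\end{lemma}

\begin{proof}
Assume that $|G|\le1$. Let $\rho_m(s_1,\ldots,s_m;\cdot)$ be the density of $(B_{s_1},\ldots,B_{s_m})$ under the signed measure $G\,\d\W$. Set $M(G):=\W[G]+\sum_{m\ge1}I_m(\rho_m)/m!$.

Since $f\ge0$, the variance of the $m$th term is largest when $G=1$. In that case it is the density of $(B_{s_i}-B'_{s_i})_{i\le m}$, for an independent copy $B'$ of $B$, integrated against $f^{\otimes m}$ and over $s=s_0<s_1<\cdots<s_m$. We integrate the space variables, starting from the last one. The variance is then seen to be at most
\[
\int_{s_1<\cdots<s_m}\prod_{i=1}^mk(v_i)\,\d s_1\cdots\d s_m,
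\]
where $v_i$ is the conditional variance of a coordinate of $B_{s_i}$ given $B_{s_{i-1}}$.

For Brownian motion this integral is at most $\e^{bt}(\int_0^t\e^{-bv}k(v)\,\d v)^m$ for every $b>0$. For the bridge, $v_i\ge\frac12\min(s_i-s_{i-1},s'-s_i)$, so it is at most $(4K(s'-s))^m$. Convergence of the series and both moment bounds follow, because $\|X\|_q\le q^{m/2}\|X\|_2$ on the $m$th chaos.

The transform of $I_m(\rho_m)$ is $\W[GA_\mu^m]$, so $M(G)$ has the stated transform. In each of \eqref{eq:finite} and \eqref{eq:shift}, the two sides have the same transform.
\end{proof}

We write $z(s,y;s',y'):=M(1)$ for the bridge, and $U_s(y):=M(u_0(B_t))$ for Brownian motion started from $(s,y)$. Formula \eqref{eq:finite} provides nonnegative, jointly measurable versions of both. Iterating the mild form of (PAM) produces the series in the preceding proof, so $u=U_0$. In the same way, $z$ is the fundamental solution divided by the heat kernel.

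Suppose that $s_0<\cdots<s_m$ partition the lifetime of $B$ into intervals of length at most $\tau_*$. If $G$ is a bounded function of $B_{s_1},\ldots,B_{s_m}$, then
\begin{equation}\label{eq:Markov}
M(G)=\W\Big[G\prod_{i=1}^mz(s_{i-1},B_{s_{i-1}};s_i,B_{s_i})\Big].
\end{equation}
Indeed, transforms multiply over disjoint time intervals, so the Markov property shows that both sides have the same transform. For the same reason,
\begin{equation}\label{eq:Markov2}
u(x)=\int p_\tau(y-x)\,z(0,x;\tau,y)\,U_\tau(y)\,\d y\qquad(0<\tau\le\tau_*).
\end{equation}

From now on $\W$ and $M$ refer to Brownian motion started at the origin at time zero, and $\W_x$ to Brownian motion started at $x$. Since $M$ preserves order, $u$ lies between two constant multiples of the solution with $u_0\equiv1$. Hence we may take $u_0\equiv1$ in every proof except that of continuity.

\section{Variational estimates}

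There is no noise in this section. We use the abbreviations
\[
\ell(r):=t\,\Psi\Big(\frac{r^2}{2t}\Big)=\inf_{\theta>0}\Big\{t\cE(\theta)+\frac{r^2}{2\theta}\Big\},\qquad\tau_j:=2^{-2^j}.
\]
Because $K$ is increasing, \eqref{eq:test} is equivalent to
\begin{equation}\label{eq:series}
\sum_j\sqrt{2^jK(\tau_j)}<\infty.
\end{equation}
In particular, it implies that $K(\tau)\log(1/\tau)\to0$ as $\tau\downarrow0$.

\subsection{The function $\Psi$}

\begin{lemma}\label{lem:Psi}
We have $0\le\cE(\theta)<\infty$ for all $\theta>0$, and \eqref{eq:order} holds. Moreover,
\begin{equation}\label{eq:ell}
0<a\,\ell(r)\le\ell(ar)\le a^2\ell(r)\qquad(a\ge1,\ r>0).
\end{equation}
\end{lemma}

\begin{proof}
Spreading out $g$ shows that $\cE\ge0$. For $g\in\cG$, let $\pi_g(\d\eta):=(2\pi)^{-d}|\hat g(\eta)|^2\,\d\eta$, which is a probability measure. One of $|\eta|$ and $|\zeta-\eta|$ is always at least $|\zeta|/2$. Therefore, the Cauchy--Schwarz inequality gives $|\widehat{g^2}(\zeta)|^2\le4\pi_g\{|\eta|\ge|\zeta|/2\}$. Consequently,
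\[
\|g^2\|_f^2\le\frac4{(2\pi)^d}\int\hat f\{|\zeta|\le2|\eta|\}\,\pi_g(\d\eta)\le4\e^4\int k(|\eta|^{-2})\,\pi_g(\d\eta).
\]
It follows that
\begin{equation}\label{eq:ab}
\text{if $k(s)\le a+b/s$ for all $s>0$ and $4\e^4\theta b\le1$, then }\cE(\theta)\le2\e^4\theta a.
\end{equation}
Since $sk(s)\le K(s)\to0$ as $s\downarrow0$, every $b>0$ admits such an $a$. Thus $\cE$ is finite.

Let $S$ be the supremum in \eqref{eq:order}. Then \eqref{eq:ab} applies with $a=S^2/y$, $b=S/y$ and $\theta=y/(4\e^4S)$, and yields $\Psi(y)\le(4\e^4+1)S$.

In the other direction, approximating $\sqrt{p_s}$ by elements of $\cG$ gives $\cE(\theta)\ge\theta k(s)/2-d/(8s)$. If $\theta\ge d/(2sk(s))$, then $\cE(\theta)+y/\theta\ge\theta k(s)/4+y/\theta\ge\sqrt{yk(s)}$. Otherwise $y/\theta\ge2ysk(s)/d$. This proves \eqref{eq:order}.

The last inequality in \eqref{eq:ell} holds because $\cE\ge0$. The middle one holds because $\cE(a\theta)\ge a\cE(\theta)$.
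\end{proof}

Note that $\ell(r)\ge r\ell(1)$ for $r\ge1$. Errors of size $\epsilon r$ are therefore at most $C\epsilon\ell(r)$.

\subsection{An upper bound}

For a function $V$ on $[0\,,t]\times\R^d$, we write $\int_a^bV$ for $\int_a^bV_s(B_s)\,\d s$.

\begin{lemma}\label{lem:up}
Let $\mu\in\cD$ and $V_s:=|f*\mu_s|$. For all $\tau\in(0\,,t]$, $x\in\R^d$ and $\phi\ge0$,
\begin{equation}\label{eq:smooth}
\W_x\big[\e^{\int_0^\tau V}\phi(B_\tau)\big]\le2^{1+8K(\tau)\int_0^\tau\|\mu_s\|_f^2\,\d s}\,\tau^{-d/4}\|\phi\|_{L^2}.
\end{equation}
If \eqref{eq:test} holds, then as $r\to\infty$, uniformly over $\|\mu\|_\cH\le r$,
\begin{equation}\label{eq:up}
\log\W\big[\e^{\int_0^tV};\,|B_t|\le r^2\big]\le\ell(r)+o(r).
\end{equation}
\end{lemma}

\begin{proof}
Cut $[0\,,\tau]$ into $n\le1+16K(\tau)\int_0^\tau\|\mu_s\|_f^2\,\d s$ intervals, on each of which $\|\mu_s\|_f^2$ has integral at most $1/(16K(\tau))$. Suppose that $[a\,,b]$ lies in one of them. By \eqref{eq:CS}, the conditional mean of $2\int_a^bV$ given $B_a$ is at most
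\[
2\int_a^b\|\mu_s\|_f\sqrt{k(s-a)}\,\d s\le\tfrac12.
\]
We expand the exponential and use the Markov property, as in Khas'minskii's lemma, to obtain $\W_x\exp(2\int_0^\tau V)\le2^n$. The Cauchy--Schwarz inequality now gives \eqref{eq:smooth}.

Next let $v_s(x):=\W[\exp(\int_s^tV);|B_t|\le r^2\mid B_s=x]$. This function solves $-\partial_sv=\frac12\Delta v+Vv$, and $V$ is bounded. The energy identity and \eqref{eq:CS} show that, for every $\theta>0$,
\[
-\frac{\d}{\d s}\log\|v_s\|_{L^2}\le\sup_{g\in\cG}\big\{\|\mu_s\|_f\|g^2\|_f-T(g)\big\}\le\cE(\theta)+\frac{\|\mu_s\|_f^2}{2\theta}.
\]
Hence $\log\|v_\tau\|_{L^2}\le\ell(r)+C\log r$ for all $\tau$. Apply \eqref{eq:smooth} with $\phi=v_\tau$ and $\tau=\e^{-\epsilon r}$. Since $K(\tau)\log(1/\tau)\to0$, we have $K(\tau)r^2=o(r)$. The left side of \eqref{eq:up} is thus at most $\ell(r)+d\epsilon r/4+o(r)$, and $\epsilon>0$ is arbitrary.
\end{proof}

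\subsection{A lower bound}

In the absence of scaling, we use two profiles, one after the other.

\begin{lemma}\label{lem:low}
For every large $r$ there is a nonnegative $\mu\in\cD$ such that $\|\mu\|_\cH=r$, each $\mu_s$ vanishes outside a translate of $Q$, and
\[
\log\W\Big[\e^{A_\mu};\ \sup_{s\le t}|B_s|\le2\sqrt d\Big]\ge\ell(r)-C\log r.
\]
\end{lemma}

\begin{proof}
Let $\lambda(b):=\sup_{g\in\cG}\{b\|g^2\|_f-T(g)\}$, so that $\cE(\theta)=\sup_{b\ge0}\{\lambda(b)-b^2/(2\theta)\}$. Thus $y\mapsto\cE(\theta)+y/\theta$ is the lowest line of slope $1/\theta$ above the graph of $y\mapsto\lambda(\sqrt{2y})$. Since $\lambda(b)\to\infty$, no line of nonpositive slope lies above that graph. Therefore $\Psi$ is the least concave majorant of $\lambda(\sqrt{2y})$. We can hence find $0\le b_1\le b_2$ and $t_1,t_2\ge0$ with
\[
t_1+t_2=t,\qquad t_1b_1^2+t_2b_2^2=r^2,\qquad t_1\lambda(b_1)+t_2\lambda(b_2)\ge\ell(r)-1.
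\]

Next we apply the IMS localization formula. Fix $\chi\in\cG$ with support in $Q$. Given $g\in\cG$, let $V:=b\,(f*g^2)/\|g^2\|_f$ and $g_x:=g\chi(\cdot-x)$. Then $\int\|g_x\|_{L^2}^2\,\d x=1$, and
\[
\int\Big(\int Vg_x^2-T(g_x)\Big)\d x=b\|g^2\|_f-T(g)-T(\chi).
\]
Also $\int Vg_x^2\le b\|g_x^2\|_f$. By normalizing and translating a suitable $g_x$, we obtain $g_1,g_2\in\cG$, supported in $Q$, with $b_i\|g_i^2\|_f-T(g_i)\ge\lambda(b_i)-C$.

Put $\nu_i:=b_ig_i^2/\|g_i^2\|_f$. Let $\lambda_i$ be the top Dirichlet eigenvalue of $\frac12\Delta+f*\nu_i$ on $Q$, and let $w_i\ge0$ be its $L^2$-normalized eigenfunction, extended by zero. Testing with $g_i$ shows that $\lambda_i\ge\lambda(b_i)-C\ge-C$.

Because $b_1^2\le r^2/t$, we may apply \eqref{eq:smooth} with $\tau=r^{-2}$ and $\phi=w_1$ to find that $\|w_1\|_{L^\infty}\le Cr^{d/2}$. Consequently,
\[
\|w_1\|_{L^1}/\|w_1\|_{L^\infty}\ge\|w_1\|_{L^\infty}^{-2}\ge cr^{-d}.
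\]
By averaging, there is a $y\in(-1\,,1)^d$ with $\int w_1\,w_2(\cdot-y)\ge2^{-d}\|w_1\|_{L^1}\|w_2\|_{L^1}$.

Define $\mu_s:=\nu_2(\cdot-y)$ for $s\le t_2$, and $\mu_s:=\nu_1$ for $s>t_2$. Let $v(x)$ be the $\W_x$-expectation of $\e^{A_\mu}$ on the event that $B$ stays in $y+Q$ until time $t_2$ and in $Q$ afterward. The Feynman--Kac formula and the symmetry of the Dirichlet semigroup give
\[
\int v(x)w_2(x-y)\,\d x\ge\frac{\e^{t_1\lambda_1+t_2\lambda_2}}{\|w_1\|_{L^\infty}}\int w_1\,w_2(\cdot-y)\ge cr^{-d}\e^{\ell(r)}\|w_2\|_{L^1}.
\]
So $v(x)\ge cr^{-d}\e^{\ell(r)}$ for some $x\in y+Q$. Translate that point to the origin.
\end{proof}

\section{Chaining and tail estimates}

Condition \eqref{eq:test} is in force in this section.

\subsection{Multiplicative chaining}

The moments of $u$ may grow too quickly for ordinary chaining. We therefore reveal the noise one time scale after another, and estimate each increment relative to the current value.

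For large $j$, define
\[
u^{(j)}(x):=\int p_{\tau_j}(y-x)U_{\tau_j}(y)\,\d y.
\]
By \eqref{eq:Markov2}, this is the conditional expectation of $u(x)$ given the noise in $[\tau_j\,,t]$.

Now let $\ba=(s,y;s',y')$ be the endpoints of a bridge, with $s'-s\le\tau_*$. Let $\sigma_j$ be the smallest multiple of $\tau_j$ that is at least $s+\tau_j$, and $\sigma_j'$ the largest that is at most $s'-\tau_j$. If $\sigma_j\ge\sigma_j'$, put $z^{(j)}(\ba):=1$. Otherwise put
\begin{equation}\label{eq:zj}
z^{(j)}(\ba):=\iint b_\ba(x,x')\,z(\sigma_j,x;\sigma_j',x')\,\d x\,\d x',
\end{equation}
where $b_\ba$ is the density of $(B_{\sigma_j},B_{\sigma'_j})$ under the bridge. By \eqref{eq:Markov}, $z^{(j)}(\ba)$ is the conditional expectation of $z(\ba)$ given the noise in $(\sigma_j\,,\sigma_j')$. These intervals increase to $(s\,,s')$.

Martingale convergence shows that $u^{(j)}(x)\to u(x)$ and $z^{(j)}(\ba)\to z(\ba)$ a.s., for each fixed $x$ and $\ba$.

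\begin{lemma}\label{lem:chain}
For each $N\ge1$ there is a summable sequence $\epsilon_j>0$ with the following property. For all large $j$, with probability at least $1-C\tau_j$, the inequalities
\[
|u^{(j+1)}(x)-u^{(j)}(x)|\le\epsilon_j\big(1+u^{(j)}(x)\big),\qquad|z^{(j+1)}(\ba)-z^{(j)}(\ba)|\le\epsilon_j\big(1+z^{(j)}(\ba)\big)
\]
hold simultaneously for all $x$ and $\ba$ with $|x|,|y|,|y'|\le\tau_j^{-N}$.
\end{lemma}

\begin{proof}
Let $X$ be $u(x)$ or $z(\ba)$. Let $X_j$ be its approximation, and $\mathcal F_j$ the $\sigma$-algebra on which we conditioned. We claim that, if $q\ge2$ and $qK(\tau_j)\le1/64$, then
\begin{equation}\label{eq:rel}
\E\big[|X-X_j|^q\mid\mathcal F_j\big]^{1/q}\le C\sqrt{qK(\tau_j)}\,X_j.
\end{equation}
For $u$, this follows from \eqref{eq:Markov2}, \eqref{eq:bridge} and Minkowski's inequality, since $z(0,x;\tau_j,y)$ is independent of $\mathcal F_j$ and $U_{\tau_j}\ge0$. For $z$ with $\sigma_j\ge\sigma_j'$, we have $s'-s\le4\tau_j$ and $K(4\tau_j)\le4K(\tau_j)$, so \eqref{eq:bridge} applies directly. In the remaining case, \eqref{eq:Markov} shows that $X-X_j$ is the integral \eqref{eq:zj} with the extra factor
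\[
z(s,y;\sigma_j,x)\,z(\sigma_j',x';s',y')-1.
\]
This factor is independent of $\mathcal F_j$. It involves two disjoint intervals of length at most $2\tau_j$, so its $L^q(\P)$ norm is at most $C\sqrt{qK(\tau_j)}$. This proves \eqref{eq:rel}.

By Jensen's inequality, \eqref{eq:rel} remains true with $X_{j+1}$ in place of $X$. Fix $A\ge2$ and take $q=A2^j$, which \eqref{eq:series} permits for large $j$. Chebyshev's inequality gives
\begin{equation}\label{eq:point}
\P\big\{|X_{j+1}-X_j|>2C\sqrt{A2^jK(\tau_j)}\,X_j\big\}\le2^{-q}=\tau_j^A.
\end{equation}

It remains to discretize the parameters. The constants below may depend on $N$, but not on $A$ or $j$. The set of admissible $\ba$ splits into at most $\tau_j^{-C}$ convex cells on which $\sigma_j,\sigma_j',\sigma_{j+1},\sigma_{j+1}'$ are constant. In \eqref{eq:zj} all three time gaps are at least $\tau_j$. Thus $b_\ba$ is a Gaussian density whose covariance has spectrum in $[\tau_j/3\,,1]$ and whose mean has norm at most $2\tau_j^{-N}$. Moreover, $|\nabla_\ba\log b_\ba|\le\tau_j^{-C}(1+|x|^2+|x'|^2)$. Therefore, on each cell,
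\[
\iint\sup_\ba|\nabla_\ba b_\ba(x,x')|\,\d x\,\d x'\le\tau_j^{-C}.
\]
The same is true at level $j+1$, because $\tau_{j+1}=\tau_j^2$. Since $\E z=1$, the largest Lipschitz constant of $z^{(j)}$ or $z^{(j+1)}$ on a cell has mean at most $\tau_j^{-C}$. Similarly, so do the Lipschitz constants of $u^{(j)}$ and $u^{(j+1)}$ on $\{|x|\le\tau_j^{-N}\}$.

With probability at least $1-C\tau_j$, all of these Lipschitz constants are at most $\tau_j^{-C-1}$. Choose a $\tau_j^{C+3}$-net in each cell and in the ball. The nets contain at most $\tau_j^{-C'}$ points in all. Apply \eqref{eq:point} at these points with $A=C'+2$. The lemma follows with $\epsilon_j:=2C\sqrt{A2^jK(\tau_j)}+\tau_j$, which is summable by \eqref{eq:series}.
\end{proof}

Let $S_r$ be the set of paths with $\sup_{s\le t}|B_s|\le r^2$. The point of the next result is that $\Omega_r$ does not depend on $V$.

\begin{proposition}\label{pr:compare}
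Let $\epsilon\in(0\,,1/2)$. There are events $\Omega_r$, with $\P(\Omega_r)\to1$ as $r\to\infty$, such that for every bounded Borel $V\ge0$ we have, a.s.\ on $\Omega_r$,
\begin{align}
M\big(\e^{\int_0^tV}\1_{S_r}\big)&\le\e^{\epsilon(tr+1)}\,\W\big[\e^{(1+\epsilon)\int_0^tV};\,|B_t|\le r^2\big],\label{eq:cmp1}\\
M\big(\e^{\int_0^tV}\big)&\ge\e^{-2\epsilon(tr+1)}\,\W\big[\e^{(1-\epsilon)\int_0^tV};\,S_r\big].\label{eq:cmp2}
\end{align}
\end{proposition}

\begin{proof}
Choose $J$ with $r^{-1}<\tau_J\le r^{-1/2}$. Let $\Omega_r$ be the event that the conclusion of Lemma \ref{lem:chain}, with $N=4$, holds for all $j\ge J$. Then $\P(\Omega_r)\to1$.

Suppose that $s'-s\le\tau_J$ and $|y|,|y'|\le r^2$. Then $z^{(J)}(\ba)=1$. Since $\sum_{j\ge J}\epsilon_j\to0$, we conclude that for large $r$ and each such $\ba$,
\begin{equation}\label{eq:z1}
|z(\ba)-1|\le\epsilon\qquad\text{a.s.\ on }\Omega_r.
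\end{equation}

Let $\mathcal T$ consist of $t$ and the multiples of $\tau_J$ in $(0\,,t)$. It has $n\le tr+1$ elements. Define
\[
G_V:=\prod_{s\in\mathcal T}\1_{\{|B_s|\le r^2\}}\cdot\exp\int_0^tV_s(B_s)\1_{\{|B_s|\le r^2\}}\,\d s.
\]
Expand the exponential into ordered time integrals. In the $m$th term, apply \eqref{eq:Markov} to the partition formed by $\mathcal T$ and the $m$ integration times. This produces $m+n$ factors $z$, and each is covered by \eqref{eq:z1}. All the terms are nonnegative, so Fubini's theorem gives
\[
(1-\epsilon)^n\,\W[G_{(1-\epsilon)V}]\le M(G_V)\le(1+\epsilon)^n\,\W[G_{(1+\epsilon)V}]\qquad\text{a.s.\ on }\Omega_r.
\]
Finally, $\e^{\int_0^tV}\1_{S_r}\le G_V\le\e^{\int_0^tV}\1_{\{|B_t|\le r^2\}}$.
\end{proof}

\subsection{The upper tail}

\begin{proposition}\label{pr:tail}
Let $u_0\equiv1$ and $\epsilon\in(0\,,1)$. For all large $r$,
\begin{equation}\label{eq:tailup}
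\P\{\log u(0)>(1+\epsilon)\ell(r)\}\le\e^{-r^2/2}.
\end{equation}
Moreover, there is a nonnegative $\mu\in\cD$, with $\|\mu\|_\cH=r$ and with each $\mu_s$ vanishing outside a translate of $Q$, such that
\begin{equation}\label{eq:taillow}
\P\big\{\log u(0)>(1-\epsilon)\ell(r),\ |\xi(\mu)-r^2|\le r\big\}\ge\tfrac12\e^{-r^2/2-r}.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove both bounds with $C\epsilon$ in place of $\epsilon$, for small $\epsilon$.

Let $X:=M(\1_{S_r})$ and $a:=\exp\{\ell((1+\epsilon)r)+2\epsilon tr\}$. Suppose that $r$ is large. By \eqref{eq:shift}, \eqref{eq:cmp1} and \eqref{eq:up}, every $\mu\in\cD$ with $\|\mu\|_\cH\le r$ satisfies
\begin{equation}\label{eq:allshifts}
X(\xi+\mu)\le a\qquad\text{for almost every }\xi\in\Omega_r.
\end{equation}
The null set depends on $\mu$, so we pass to finite dimensions before using isoperimetry.

Let $A_n\subset\R^n$ be the set on which $\P(\Omega_r\mid\xi_1,\ldots,\xi_n)>1/2$. Define $E_n$ in the same way from the event $\{X>a\}$. Two events of probability greater than $1/2$ intersect with positive probability. Hence \eqref{eq:allshifts} implies that $A_n\cap(E_n-h)$ is null for every $h\in\R^n$ with $|h|\le r$. It follows that each Lebesgue density point of $A_n$ is at distance more than $r$ from each density point of $E_n$.

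As $n\to\infty$, we have $\gamma_n(A_n)\to\P(\Omega_r)>1/2$ and $\gamma_n(E_n)\to\P\{X>a\}$. So (ISO) gives $\P\{X>a\}\le\frac12\e^{-r^2/2}$. In addition,
\[
\P\{u(0)-X>1\}\le\E[u(0)-X]=\W(S_r^c)\le C\e^{-cr^4}.
\]
By \eqref{eq:ell}, $\log(a+1)\le(1+C\epsilon)\ell(r)$. This proves \eqref{eq:tailup}.

For the second bound, apply Lemma \ref{lem:low} at $(1-\epsilon)r$, and let $\mu$ be the resulting function divided by $1-\epsilon$. By \eqref{eq:cmp2} and \eqref{eq:ell}, $\log M(\e^{A_\mu})>(1-C\epsilon)\ell(r)$ a.s.\ on $\Omega_r$. Let $E$ be the event in \eqref{eq:taillow}, with $C\epsilon$ in place of $\epsilon$. Then \eqref{eq:CM} and \eqref{eq:shift} yield
\[
\E[\1_ED(\mu)]\ge\P\big(\Omega_r\cap\{|\xi(\mu)|\le r\}\big)\ge\tfrac12
\]
for large $r$. To finish, note that $D(\mu)\le\e^{r^2/2+r}$ on $E$.
\end{proof}

\section{Proof of Theorem \ref{th:test}}\label{sec:test}

\subsection{The convergent case}

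Apply Lemma \ref{lem:chain} with $N=1$. By the Borel--Cantelli lemma, its conclusion holds a.s.\ for all large $j$. Since $\sum\epsilon_j<\infty$, the continuous functions $u^{(j)}$ are uniformly bounded on each compact set, and then converge uniformly there. Their limit is a version of $u$.\qed

\subsection{The divergent case}

We construct a shift of the noise that makes $u$ large at one point. If that point is chosen at random, the shift hardly changes the law of the noise. Let $u_0\equiv1$.

First, $u(0)>0$ a.s. Indeed, $A_\mu$ is bounded for $\mu\in\cD$, so \eqref{eq:shift} shows that the event $\{u(0)>0\}$ is a.s.\ invariant under the shift by $\mu$. Its indicator has a constant transform, and is therefore constant. That constant is one, because $\E u(0)=1$.

Let $\Delta_j:=K(\tau_j)-K(\tau_{j+1})$. Since $\sqrt{K(\tau_j)}\le\sum_{i\ge j}\sqrt{\Delta_i}$, the failure of \eqref{eq:series} implies that $\sum_j\sqrt{2^j\Delta_j}=\infty$. Put $a_j:=\frac14\sqrt{2^j/\Delta_j}$ if $\Delta_j\ge4^{-j}$, and $a_j:=0$ otherwise. Then
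\begin{equation}\label{eq:aj}
\sum_ja_j\Delta_j=\infty,\qquad a_j^2\Delta_j\le2^j/16,\qquad a_j^2\le8^j.
\end{equation}
Given $n\ge J\ge1$ with $\tau_J\le t$, let $\mu_s:=a_jp_s$ for $s\in(\tau_{j+1}\,,\tau_j]$ and $J\le j\le n$, and let $\mu_s:=0$ at all other times. Then $\mu\in\cD$.

\emph{The effect of the shift.} Fix $J$ and write $A^{(n)}:=A_\mu$. This sequence is nonnegative and nondecreasing, and $\W[A^{(n)}]=\sum_{j=J}^na_j\Delta_j\to\infty$. For $s<s'$,
\[
\W\big[(p_{s'}*f)(B_{s'})\mid B_s\big]=(p_{2s'-s}*f)(B_s)\le k(s'/2)\le2^{d/2}k(s').
\]
Hence $\W[(A^{(n)})^2]\le2^{1+d/2}(\W[A^{(n)}])^2$. By the Paley--Zygmund inequality, $A^{(n)}\to\infty$ with positive probability. This event depends only on the germ of $B$ at time zero, so Blumenthal's law gives it probability one.

For every $b>0$ we have $M(\e^{A^{(n)}})\ge\e^b\{u(0)-M(\1_{\{A^{(n)}\le b\}})\}$. The subtracted term has mean $\W\{A^{(n)}\le b\}\to0$. Since $u(0)>0$ a.s., we conclude that
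\begin{equation}\label{eq:blow}
M(\e^{A^{(n)}})\to\infty\qquad\text{in probability as }n\to\infty.
\end{equation}

\emph{The cost of the shift.} Let $O$ be a ball of radius at most one, and put $\bar D:=|O|^{-1}\int_OD(\mu(\cdot-x))\,\d x$. Then
\[
\E[\bar D^2]=\frac1{|O|^2}\iint_{O\times O}\exp\Big(\sum_{j=J}^n\Gamma_j(x-y)\Big)\d x\,\d y,\qquad\Gamma_j:=a_j^2\int_{\tau_{j+1}}^{\tau_j}p_{2s}*f\,\d s.
\]
By \eqref{eq:aj}, $0\le\Gamma_j\le2^j/16$. Because $\sup_xf(x+Q)<\infty$, we also have $\int_{|x|\le2}\Gamma_j\,\d x\le C8^j\tau_j$. So the set $\{|x|\le2:\Gamma_j(x)>2^{-j}\}$ has measure at most $C16^j\tau_j$.

If $x$ belongs to none of these sets, then $\sum_i\Gamma_i(x)\le2^{1-J}$. If $j$ is the largest index of a set that contains $x$, then $\sum_i\Gamma_i(x)\le1+2^j/8$. Therefore, uniformly in $n$,
\[
\E[\bar D^2]\le m_J:=\exp(2^{1-J})+\frac C{|O|}\sum_{j\ge J}16^j\,2^{-2^j}\e^{2^j/8},
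\]
and $m_J\to1$ as $J\to\infty$.

\emph{Conclusion.} Let $E$ be the event that the essential supremum of $u$ on $O$ exceeds $b$. Off $E$, we have $u(x)\le b$ for almost every $x\in O$. By Fubini's theorem, stationarity, \eqref{eq:CM} and \eqref{eq:shift},
\[
\sqrt{m_J\P(E)}\ge\E[\bar D\1_E]\ge\frac1{|O|}\int_O\E\big[D(\mu(\cdot-x));\,u(x)>b\big]\,\d x=\P\{M(\e^{A^{(n)}})>b\}.
\]
Let $n\to\infty$, using \eqref{eq:blow}, and then let $J\to\infty$. We find that $\P(E)=1$. A countable family of balls $O$ and levels $b$ completes the proof.\qed

\section{Proof of Theorem \ref{th:main}}

Let $u_0\equiv1$. Assertion \eqref{eq:tail} follows from stationarity, Proposition \ref{pr:tail} and \eqref{eq:ell}, with $L=r^2/2$.

Now put $r:=\sqrt{2d\log R}$. Assertion \eqref{eq:main} says that $\log u_t^*(R)\sim\ell(r)$. By monotonicity and \eqref{eq:ell}, it is enough to prove this along the powers of two. Fix $\epsilon\in(0\,,1/2)$.

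\subsection{The upper bound}

Choose $J$ with $R^{-2\epsilon}<\tau_J\le R^{-\epsilon}$. Lemma \ref{lem:chain}, with $N=1/\epsilon$, and the Borel--Cantelli lemma show that a.s., for all large $R$,
\begin{equation}\label{eq:uJ}
\frac12\le\frac{1+u(x)}{1+u^{(J)}(x)}\le2\qquad\text{for all }|x|\le R.
\end{equation}
By Lemma \ref{lem:M} and Minkowski's inequality, the supremum of $|\nabla u^{(J)}|$ over a unit cube has $L^q(\P)$ norm at most $C_q\tau_J^{-(d+1)/2}\le C_qR^{(d+1)\epsilon}$. Take $q=(d+1)/\epsilon$. Then, with probability at least $1-C/R$, we have $|\nabla u^{(J)}|\le R^{(d+2)\epsilon}$ on the ball of radius $R$.

Let $\mathcal N$ be an $R^{-(d+2)\epsilon}$-net of that ball, with at most $CR^{d(1+(d+2)\epsilon)}$ points. Two applications of \eqref{eq:uJ} give $u_t^*(R)\le4\max_{\mathcal N}u+6$, a.s.\ for all large dyadic $R$.

Let $r':=r\sqrt{1+(d+3)\epsilon}$. By \eqref{eq:tailup},
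\[
\P\Big\{\max_{\mathcal N}\log u>(1+\epsilon)\ell(r')\Big\}\le CR^{-d\epsilon}.
\]
This is summable over dyadic $R$. In view of \eqref{eq:ell}, we obtain $\limsup\log u_t^*(R)/\ell(r)\le1$ a.s.\ by letting $\epsilon\downarrow0$.

\subsection{The lower bound}

No rate of decay is assumed for $\cor$, so a second-moment argument produces a tall peak only with small probability. We then use convexity to bring that probability close to one.

Put $\vartheta:=\epsilon/(5+2\epsilon)$ and $\delta:=\vartheta^2/16$. Choose $b$ such that $\cor(x)\le\delta$ for $|x|\ge b$. Let $x_1,\ldots,x_n$ be the points of $b\Z^d$ in the ball of radius $R$, so that $n\asymp\e^{r^2/2}$. Take $\mu$ from Proposition \ref{pr:tail}, and define
\[
X_i:=\xi(\mu(\cdot-x_i))/r,\qquad E_i:=\{\log u(x_i)>(1-\epsilon)\ell(r),\ |X_i-r|\le1\}.
\]
The $X_i$ are standard normal, with pairwise correlations at most $\delta$. By \eqref{eq:taillow}, $\sum_i\P(E_i)\ge c\e^{-r}$. For $i\ne j$,
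\[
\P(E_i\cap E_j)\le\P\{X_i+X_j\ge2(r-1)\}\le\e^{-(r-1)^2/(1+\delta)},
\]
and also $\P(E_i)\le\e^{-(r-1)^2/2}$. Hence $\sum_{i,j}\P(E_i\cap E_j)\le C\e^{\delta r^2+2r}$.

Let $Y:=\max_i\log u(x_i)$. The Cauchy--Schwarz inequality now shows that, for large $R$,
\begin{equation}\label{eq:Y1}
\P\{Y>(1-\epsilon)\ell(r)\}>\e^{-2\delta r^2}\ge1-\Phi(2\sqrt\delta\,r).
\end{equation}
On the other hand, $5\ell(r)\ge\frac54\ell(2r)$, so \eqref{eq:tailup} gives
\begin{equation}\label{eq:Y2}
\P\{Y>5\ell(r)\}\le n\e^{-2r^2}<1-\Phi(r).
\end{equation}

Define $Y_m:=\max_i\log\E[u(x_i)\mid\xi_1,\ldots,\xi_m]$. By \eqref{eq:finite} and H\"older's inequality, $Y_m$ is a convex function of $(\xi_1,\ldots,\xi_m)$. By (EHR), the function $H(y):=\Phi^{-1}(\P\{Y_m\le y\ell(r)\})$ is concave. Since $Y_m\to Y$ a.s., \eqref{eq:Y1} and \eqref{eq:Y2} imply that, for large $m$,
\[
H(1-\epsilon)\le2\sqrt\delta\,r=\vartheta r/2,\qquad H(6)\ge r.
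\]
Now $1-\epsilon=(1-\vartheta)(1-2\epsilon)+6\vartheta$. Concavity therefore forces $H(1-2\epsilon)\le-\vartheta r/2$. Let $m\to\infty$ to obtain
\[
\P\{\log u_t^*(R)<(1-2\epsilon)\ell(r)\}\le\e^{-\vartheta^2r^2/8}=R^{-d\vartheta^2/4}.
\]
This is summable over dyadic $R$. Thus $\liminf\log u_t^*(R)/\ell(r)\ge1-2\epsilon$ a.s., and $\epsilon$ is arbitrary.\qed

\section{Riesz kernels at the endpoint}

\begin{proof}[Proof of Theorem \ref{th:end}]
We use two consequences of the hypothesis on $f$. First, for each $\epsilon>0$ and all small $\delta>0$,
\begin{equation}\label{eq:f1}
f(x)\le(1+\epsilon)(\log(1/\delta))^{-\beta}|x|^{-2}+C\delta^{-2}\qquad(x\in\R^d).
\end{equation}
Second, for each $x\ne0$,
\begin{equation}\label{eq:f2}
a^{-2}(\log a)^\beta f(x/a)\to|x|^{-2}\qquad\text{as }a\to\infty.
\end{equation}

Apply \eqref{eq:f1} with $\delta=s^{1/4}$, and \eqref{eq:f2} with Fatou's lemma, to see that $k(s)\asymp s^{-1}(\log(1/s))^{-\beta}$ for small $s$. So Dalang's condition holds exactly when $\beta>1$. In that case $K(\tau)\asymp(\log(1/\tau))^{1-\beta}$, and \eqref{eq:test} holds exactly when $\beta>2$. By Theorems \ref{th:test} and \ref{th:main} and Remark \ref{rem:cor}, it remains to prove that
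\begin{equation}\label{eq:Psiend}
\Psi(y)\sim2^\beta C_*\,y\,(\log y)^{-\beta}\qquad\text{as }y\to\infty.
\end{equation}

Let $m(S):=\sup\{\frac12\|g^2\|_f^2:g\in\cG,\ T(g)\le S\}$, so that $\cE(\theta)=\sup_{S>0}\{\theta m(S)-S\}$. We have
\[
m(S)\sim C_*S\,(\tfrac12\log S)^{-\beta}\qquad\text{as }S\to\infty.
\]
The upper bound follows from \eqref{eq:f1} with $\delta=S^{-(1-\epsilon)/2}$. For the lower bound, take a $g$ that nearly attains $C_*$, test with $a^{d/2}g(a\,\cdot)$ where $a^2T(g)=S$, and use \eqref{eq:f2} and Fatou's lemma.

Define $S_\pm$ by $\log S_\pm=2(1\pm\epsilon)(C_*\theta)^{1/\beta}$. For large $\theta$, we have $\theta m(S_-)\ge(1+c)S_-$, and $\theta m(S)\le S$ for all $S\ge S_+$. Since $m$ is nondecreasing, it follows that $cS_-\le\cE(\theta)\le S_+$. Thus $\log\cE(\theta)\sim2(C_*\theta)^{1/\beta}$.

Finally, put $\theta_y:=(\frac12\log y)^\beta/C_*$. For large $y$, we have $\cE((1-\epsilon)\theta_y)\le y^{1-c}$ and $\cE((1+\epsilon)\theta_y)\ge y$. Because $\cE$ is nonnegative and nondecreasing,
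\[
\frac y{(1+\epsilon)\theta_y}\le\Psi(y)\le y^{1-c}+\frac y{(1-\epsilon)\theta_y}.
\]
This proves \eqref{eq:Psiend}.
\end{proof}

\end{document}
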